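# Pullman's path decomposition conjecture for expanders, for random regular graphs of every odd degree, and for girth at least 19

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a vertex $v$ of a digraph $D$, let $\operatorname{ex}(v)=|d^+(v)-d^-(v)|$. Every decomposition of $E(D)$ into directed paths uses at least $\operatorname{ex}(D)=\frac12\sum_v\operatorname{ex}(v)$ paths. The digraph is *consistent* if this bound is attained. A graph is *strongly consistent* if all its orientations are consistent. Pullman conjectured (see [RW]) that every regular graph of odd degree $d$ is strongly consistent.

**Previous results.** The case $d=1$ is trivial, and Reid and Wayland [RW] proved the case $d=3$. Girão, Granet, Kühn, Lo and Osthus [GGKLO], building on [LPST], proved the conjecture for large complete graphs. Patel and Yıldız [PY] proved the following.

- For each **fixed** odd $d$, the uniformly random $d$-regular graph $G_{n,d}$ is strongly consistent with high probability (whp).
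- The conjecture holds for graphs of girth at least $200d^2$.
- A digraph is consistent if no vertex has excess zero, all in- and outdegrees are at most $\Delta$, and all directed cycles have length at least $200\Delta^2$.

They asked whether $K_{d,d}$ is strongly consistent for odd $d$, and whether their girth bound can be lowered, perhaps to a constant. I know of no later improvement of these results.

**New results.** The first theorem removes every restriction on the degree.

**Theorem 1.** As $n\to\infty$ through even integers, the probability that $G_{n,d}$ is strongly consistent tends to $1$, uniformly over all odd $d$ with $1\le d\le n-1$.

Its main ingredient is deterministic. Let $\lambda_2$ denote the second largest adjacency eigenvalue. Logarithms are natural.

**Theorem 2.** Let $n$ be sufficiently large and let $d\ge(\log n)^{4000}$ be odd. Every $n$-vertex $d$-regular graph with $\lambda_2\le(1-1/\log n)d$ is strongly consistent.

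Nothing is assumed about negative eigenvalues, so **$K_{d,d}$ is strongly consistent for all large odd $d$**. Passing to the complement shows that always $\lambda_2\le n-d$. Hence **the conjecture holds for all large graphs with $d\ge n/2+n/\log n$**. This includes complete graphs, and the proof does not use [GGKLO].

**Theorem 3.**

(a) For odd $d$, every $d$-regular graph of girth at least $19$ is strongly consistent. If $d\ge221$, girth at least $9$ suffices.

(b) A digraph is consistent if no vertex has excess zero, all in- and outdegrees are at most $\Delta$, and all directed cycles have length at least $32\Delta\log(4\Delta)$.

The full conjecture remains open, as does the question of a constant bound in (b).

**Sources of ideas.** Lin and Yang [LY] applied the lopsided local lemma to the undirected versions of the bad events in Lemma 4, and proved an undirected relative of Lemma 6. Absorbing cycles into reserved paths follows [LPST, EPS, PY]. I also use Alon's splitting of edges by residues [A], the routing by random walks of [BFU], and the replacement of exceptional vertices by artificial edges from [KO].

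## 2. Notation and tools

Paths and cycles in digraphs are directed. Put $m(v)=\max\{d^+(v),d^-(v)\}$. A vertex is *plus* if $d^+(v)>d^-(v)$ and *minus* if $d^+(v)<d^-(v)$. It carries $\operatorname{ex}(v)$ *tokens* of its sign, so there are $\operatorname{ex}(D)$ tokens of each sign.

A multidigraph is *balanced* if $d^+(v)=d^-(v)$ for all $v$. A *forest* means a set of vertex-disjoint directed paths, each with at least one edge. Their first and last vertices are its *endvertices*.

We use the theorems of Hall and König, Hoffman's circulation theorem, the Chernoff, Hoeffding and bounded differences inequalities, and the following results.

**(T1)** [KLMN] There is a constant $c$ such that every balanced oriented graph on a vertex set $U$ with $|U|\le n$ decomposes into at most $c|U|\log n$ cycles.

**(T2)** [H] If the vertices of a graph of maximum degree at most $M$ are partitioned into nonempty sets of size at least $2M$, then there is an independent transversal.

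**(T3)** [T] Let $S$ be a sum of independent positive semidefinite $n\times n$ matrices of norm at most $L$, with $\|\mathbb ES\|\le M$. Then $\Pr(\|S\|\ge(1+\delta)M)\le ne^{-\delta^2M/(3L)}$ for $0<\delta\le1$.

**(T4)** For large $N$, an $N$-vertex oriented graph with all in- and outdegrees at least $0.45N$ has a Hamilton path from any vertex to any other. (It is a robust outexpander by [KO, Lemma 13.1]. Contract the two ends and apply the Hamiltonicity theorem of [KOT].) If all its in- and outdegrees are equal, it decomposes into Hamilton cycles [KO, Theorem 1.1].

**(T5)** [CGJ, TY] For $d\le n/2$, whp all eigenvalues of $G_{n,d}$ except the largest have absolute value $O(\sqrt d)$.

## 3. Girth

For a cycle $C$, put $w(C)=\prod_{v\in V(C)}1/m(v)$.

**Lemma 4.** A digraph $D$ is consistent if there is $x>0$ such that every edge $e$ satisfies
$$\sum_{C\ni e}(1+x)^{|C|}\,w(C)\sum_{b\in V(C)}m(b)\le x.\tag{1}$$

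*Proof.* At each vertex $v$, pad the in-edges and the out-edges with dummies to size $m(v)$. Choose a uniformly random bijection between them, independently for different vertices. Following the pairs splits $E(D)$ into $\operatorname{ex}(D)$ open trails and some closed trails.

For $b\in V(C)$, let $A(C,b)$ be the event that the two edges of $C$ are paired at every vertex of $C$ other than $b$. It has probability $m(b)w(C)$. If no such event occurs, then no trail repeats a vertex, and $D$ is consistent.

For $F\subseteq E(D)$, let $N_F$ be the event that no $A(C,b)$ with $E(C)\subseteq F$ occurs. If $E(C)\cap F=\emptyset$, then
$$\Pr(N_F\mid A(C,b))\le\Pr(N_F).$$
To see this, take a sample conditioned on $A(C,b)$. At each $v\in V(C)\setminus\{b\}$, exchange the partner of the in-edge of $C$ with that of a uniformly random in-object, possibly itself. The result is an unconditioned sample. Every new pair contains an edge of $C$, so $N_F$ is preserved.

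We show by induction on $|F|$ that $\Pr(N_{F-e})\le(1+x)\Pr(N_F)$ for $e\in F$. Summing over cycles with $e\in E(C)\subseteq F$ and over $b\in V(C)$,
$$\begin{aligned}\Pr(N_F)&\ge\Pr(N_{F-e})-\sum m(b)w(C)\Pr(N_{F\setminus E(C)})\\&\ge\Pr(N_{F-e})\Big(1-\sum m(b)w(C)(1+x)^{|C|-1}\Big)\ge\frac{\Pr(N_{F-e})}{1+x}.\end{aligned}$$
Hence $\Pr(N_{E(D)})>0$. ∎

Define a matrix $T$ on $E(D)$ by $T(e,f)=1/m(v)$ if $e$ enters $v$ and $f$ leaves $v$, and $T(e,f)=0$ otherwise. Its row and column sums are at most $1$. After permuting rows and columns, it is a direct sum of constant $d^-(v)\times d^+(v)$ blocks. Therefore
$$\|T\|=\max_v\sqrt{d^+(v)d^-(v)}\,/\,m(v).$$
Let $w_\ell(e)$ be the sum of $w(C)$ over the $\ell$-cycles through $e$. Then $w_\ell(e)\le T^\ell(e,e)\le\|T\|^\ell$.

*Proof of Theorem 3(b).* Here $\|T\|\le\sqrt{1-1/\Delta}$. Take $x=1/(4\Delta)$ and $g=32\Delta\log(4\Delta)$. The left side of (1) is at most
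$$\Delta\sum_{\ell\ge g}\ell e^{-\ell/(4\Delta)}\le3\Delta^2\sum_{\ell\ge g}e^{-\ell/(8\Delta)}\le27\Delta^3e^{-g/(8\Delta)}\le x.\qquad∎$$

**Lemma 5.** Let $D$ be an orientation of a $(2k+1)$-regular graph in which any two vertices are joined by at most $\kappa$ paths of length $r-1$. Put $\rho=\sqrt{k/(k+1)}$ and $y=(1+x)\rho$. For $g\ge r$, the cycles of length at least $g$ contribute at most $2\kappa k^{1-r}\sum_{\ell\ge g}\ell y^\ell$ to (1).

*Proof.* We have $m(v)\ge k+1$ and $\|T\|\le\rho$. Let $a(f)$ be the sum of $\prod_{i=1}^rT(e_{i-1},e_i)$ over the sequences $e=e_0,\dots,e_r=f$ in which $e_1,\dots,e_{r-1}$ form a path. Define $a'(f)$ likewise for sequences from $f$ to $e$. Both vectors have sum at most $1$ and entries at most $\kappa(k+1)^{-r}$. So their squared Euclidean norms are at most $\kappa(k+1)^{-r}$.

For $\ell\ge2r$,
$$w_\ell(e)\le a^{\mathsf T}T^{\ell-2r}a'\le\kappa(k+1)^{-r}\rho^{\ell-2r}=\kappa k^{-r}\rho^\ell.$$
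For $r\le\ell<2r$, the same bound follows from $w_\ell(e)\le\sum_fa(f)T^{\ell-r}(f,e)\le\kappa(k+1)^{-r}$. Finally, $m(b)\le2k$ for each vertex $b$ on a cycle. ∎

Put $u=\log(1+1/k)$ and $x=e^{u/6}-1$. Then
$$x\ge\frac u6,\qquad ku\ge1-\frac1{2k},\qquad\sum_{\ell\ge1}\ell y^\ell=\frac1{4\sinh^2(u/6)}\le\frac9{u^2}.\tag{2}$$

*Proof of Theorem 3(a).* Write $d=2k+1$. By [RW] we may assume $k\ge2$. Girth at least $2r-1$ allows $\kappa=1$. By Lemma 5 and (2), condition (1) holds if $k^{r-4}(1-\frac1{2k})^3\ge108$. This is true for $r=5$, $k\ge110$, and for $r=10$, $k\ge3$.

For $k=2$, take instead $x=0.04$, with $r=10$ and $g=19$. Then $y<0.85$, and the left side of (1) is at most
$$2^{-8}\cdot0.85^{19}\Big(\frac{19}{0.15}+\frac{0.85}{0.15^2}\Big)<0.03<x.\qquad∎$$

## 4. Paths with well-spread ends

**Lemma 6.** Every balanced oriented graph on at most $n$ vertices has a path decomposition in which each vertex starts $O(\log^2n)$ paths and ends equally many.

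*Proof.* Let $U$ be the vertex set and put $L=\lceil4c\log n\rceil$. We remove paths, at most $2L$ starting at each vertex, so that the remaining edges form a balanced graph on at most $|U|/2$ vertices. Iterating proves the lemma.

Go through the cycles given by (T1). On each, mark two vertices that have so far been marked fewer than $L$ times. If there are fewer than two such vertices, mark all of them. Let $U'$ be the set of vertices that end with $L$ marks. Then $|U'|\le|U|/2$. Cut each cycle with two marks into two paths at its marks.

On each other cycle, every vertex outside $U'$ was marked. So in the union $F$ of these cycles, vertices outside $U'$ have outdegree at most $L$. Remove cycles from $F[U']$ until it is acyclic. The removed cycles form the graph for the next iteration.

In what remains of $F$, pair the in-edges with the out-edges at each vertex of $U'$. This gives trails with ends outside $U'$ and distinct interior vertices in $U'$. Each is a path, or a cycle with one *base* vertex outside $U'$. Choose the pairings to minimise the number of cycles.

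If two cycles with different bases shared a vertex $u\in U'$, exchanging their continuations at $u$ would give two paths, since $F[U']$ is acyclic. So all cycles through $u$ have the same base, and there are at most $L$ of them. Cut each cycle at its base and at one other vertex. In total, each vertex starts at most $2L$ paths. ∎

## 5. Proof of Theorem 2

Let $D$ be an orientation of the given graph $G$. Put
$$\gamma=1/\log n,\qquad X=\operatorname{ex}(D),\qquad Y=X-d/2.$$
All excesses are odd, so $X\ge n/2$. Since $m(v)=(d+\operatorname{ex}(v))/2$,
$$2(X-m(v))=(n-1-d)+\sum_{u\ne v}(\operatorname{ex}(u)-1).\tag{3}$$

### The case $Y<\gamma n$

We have $2Y=n-d+\sum_u(\operatorname{ex}(u)-1)$. So $X$ and all in- and outdegrees are $(\frac12+o(1))n$, and the vertices of excess greater than $1$ carry $o(n)$ tokens in total. By (3), the number $f(v)=X-m(v)$ is nonnegative, and it is $o(n)$.

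Let $j=\lceil n/100\rceil$. Pair the plus tokens with the minus tokens, giving vertex pairs $(a_i,b_i)$ for $i\le X$. Order them so that the pairs with $i>j$ involve only vertices of excess $1$.

Put each vertex $v$ into exactly $f(v)$ of the sets $S_1,\dots,S_j$, chosen at random among those with $v\notin\{a_i,b_i\}$. By Chernoff's bound we may assume that all $|S_i|=o(n)$. For $i=1,\dots,j$, use (T4) to remove an $a_i$–$b_i$ path with vertex set $V(D)\setminus S_i$.

Add a vertex $\infty$ and the edges $\infty a_i$ and $b_i\infty$ for $i>j$. The result is an oriented graph in which all in- and outdegrees equal $X-j$, because $m(v)-(j-f(v))=X-j$. By (T4) it decomposes into $X-j$ Hamilton cycles. Deleting $\infty$ completes a decomposition of $D$ into $X$ paths.

### The case $Y\ge\gamma n$: set-up

Now $Y\ge\gamma X/2$: this is clear if $X\le2n$, and otherwise $Y\ge X/2$. Put
$$\omega=\lceil\log^5n\rceil,\quad p=\omega^{-8},\quad q=\omega^{-18},\quad\eta=\omega^{-74},\quad\tau=\omega^{150},$$
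and choose a prime $t\in[\omega^{36},2\omega^{36}]$. Note that $d\ge\tau^4$. All implied constants are absolute.

A *head* is a path of $D$, possibly a single vertex, that owns a plus token at its first vertex. A *tail* owns a minus token at its last vertex. A *finished path* owns both. No token will have two owners, so it suffices to decompose $D$ into finished paths.

The plan is to choose a small set $W$ and prepare many heads and tails at each of its vertices. We then cover all other edges not inside $W$ by finished paths. Lemma 6 handles the rest.

We work in a multidigraph $D^*$ on $V^*=V(D)\setminus Z$, for a small set $Z$. It has three kinds of edges:

- the edges of $D-Z$;
- *links*, where a link from $y$ to $x$ stands for a tail starting at $y$ together with a head ending at $x$;
- *bypasses*, where a bypass from $w$ to $x$ stands for a $w$–$x$ path with nonempty interior in $Z$.

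A cycle containing a link unfolds into trails of $D$. Each trail starts with the head of one link and ends with the tail of the next. Call the cycle *good* if all these trails are paths. They are then finished paths.

### Step 1. Constructing $D^*$

**Case I: $X>\tau d$.** Let $Z=\emptyset$, and regard each token as a one-vertex head or tail. Pair these into $X$ links, with at most $\lceil\operatorname{ex}(y)\operatorname{ex}(x)/X\rceil$ links from any $y$ to any $x$. This is possible by integrality of flows. Call all links *free*.

**Case II: $X\le\tau d$.** Let $Z=\{v:\operatorname{ex}(v)\ge d/\tau\}$, so $|Z|\le2\tau^2$. Let $Z^+$ and $Z^-$ be its plus and minus vertices.

At each vertex of $Z^+$, pair every in-edge with its own out-edge leading to $V^*$. At each vertex of $Z^-$, pair every out-edge with its own in-edge coming from $V^*$. There are at least $d/\tau-|Z|$ spare choices. So we can ensure that the two partners of each edge from $Z^-$ to $Z^+$ have different ends in $V^*$.

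Following the pairs splits the edges meeting $Z$ into:

- finished single edges from $Z^+$ to $Z^-$;
- heads, lying in $Z^+$ except for their last vertex;
- tails, lying in $Z^-$ except for their first vertex;
- bypasses, each containing at most one vertex of $Z^+$ and at most one of $Z^-$.

Regard the tokens in $V^*$ as one-vertex heads and tails. There are equally many heads and tails, at least $X-|Z|^2$ of each. Each vertex of $V^*$ lies on at most $2d/\tau$ of all these paths, and each $z\in Z$ lies on exactly $m(z)$.

Let $z_0$ have maximum excess. Reversing all edges if necessary, assume that it is plus. For $z\ne z_0$ we have $\operatorname{ex}(z)\le X-n/2+1\le Y+1$, and hence
$$m(z)\le X-Y/3.\tag{4}$$

A *kit* is a forest consisting of one link and some bypasses, whose underlying paths use no vertex of $Z$ twice. We arrange all heads, tails and bypasses into kits in four stages. Throughout, $|Z|^2$ and $d/\tau$ are $o(Y)$.

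1. If $Z\ne\emptyset$, attach the bypasses through $z_0$, say $b$ of them, to distinct heads avoiding $z_0$. To see that there are enough, note that the heads and finished edges avoiding $z_0$ number $X-m(z_0)+b$. By (3),
$$X-m(z_0)\ge\tfrac12(|Z|-1)(d/\tau-1)\ge(|Z|-1)^2,$$
which is at least the number of those finished edges. If a bypass ends at the last vertex of its head, exchange its last edge with a suitable one-edge head out of $z_0$, keeping its ends distinct. A bypass is allowed to start at the last vertex of its head.

2. Attach each remaining bypass with two vertices in $Z$ to a head. Choose a head which, with its attachments, avoids both this bypass and $Z^-$. By (4), at most $X-Y/3+o(Y)$ heads are excluded.

3. Pair each head with a tail disjoint from it and its attachments, forming a link. For the at most $|Z|^2$ heads with an attachment meeting $Z^-$, do this greedily using (4). Each remaining head or tail has only $O(d/\tau)$ forbidden partners, so Hall's theorem finishes the pairing.

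4. Since $b\le d/2$, at least $Y-2|Z|^2$ kits have no bypass. Call $\lceil Y/6\rceil$ of these links *free*. Add each remaining bypass to a non-free kit that is disjoint from it in $D$. By (4), this is possible greedily.

There are at least $d/2+Y/2$ non-free kits. Each kit has at most $|Z|+1$ edges.

**Both cases.** The multidigraph $D^*$ is balanced and has at least $\gamma X/12$ free links. Define
$$\begin{array}{lll}D_0=D^*,&\mu(v)=1/d+\operatorname{ex}(v)/X&\text{in Case I},\\D_0=D-Z,&\mu(v)=1/d&\text{in Case II}.\end{array}$$
In $D_0$, the in- and outdegree of $v$ lie in $[m(v)-2d/\tau,\,m(v)]$. Each directed edge at $v$ has multiplicity at most $2d\mu(v)$. Also
$$\mu_{\max}:=\max_v\mu(v)\le2/\tau,\qquad\sum_v\mu(v)\le3n/d.$$
The *weight* of a forest is the sum of $\mu$ over its endvertices.

### Step 2. A random partition and a connecting lemma

Let $\alpha=1/(2\omega)-p$. Put the vertices of $V^*$ independently into *classes* $A_i,B_i,W_i,W_i'$, for $1\le i\le\omega$, with probabilities $\alpha,\alpha,p,p$ respectively. Put
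$$V_i=A_i\cup B_i\cup W_i\cup W_i',\qquad W=\bigcup_i(W_i\cup W_i').$$
Independently give each edge of $D_0$ at most one mark, with mark $i$ having probability $q$. Let $R_i$ consist of the edges with mark $i$ that have an end in $W_i$, and let $R=\bigcup_iR_i$.

Whp the following hold for every $i$ and every class $U$, where $\pi$ is the probability of $U$.

**(P1)** $|U|=(1+o(1))\pi n$.

**(P2)** Each $v\in V^*$ has $\pi m(v)+O(\eta d)$ edges of $D_0$ to $U$, of which $q\pi m(v)+O(\eta d)$ have mark $i$. The same holds for edges from $U$.

**(P3)** If $f:U\to\mathbb R$ has sum zero, then $\sum_{uv\in E(G[U])}(f(u)-f(v))^2\ge\frac12\gamma\pi d\|f\|^2$.

**(P4)** At least $\alpha^2\gamma X/24$ free links go from $B_i$ to $A_i$.

Hoeffding's inequality gives (P1) and (P2), since multiplicities are at most $4d/\tau$ and $\eta^2\tau=\omega^2$.

For (P4), the expectation is at least $\alpha^2\gamma X/12$. Each vertex lies on $O(X/\tau)$ links, so the squared Lipschitz constants sum to $O(X^2/\tau)$. The bounded differences inequality applies.

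For (P3), let $M$ be the adjacency matrix of $G$ and $J$ the all-ones matrix. Let $M_+$ be the positive spectral part of $M-(d/n)J$. Then $\|M_+\|\le(1-\gamma)d$ and
$$M_+(v,v)^2\le M_+^2(v,v)\le M^2(v,v)=d.$$
If $x_v$ are the columns of $M_+^{1/2}$, then $\|M_+[U]\|=\|\sum_{v\in U}x_vx_v^{\mathsf T}\|$. By (T3) with $L=\sqrt d$ and $\delta=\gamma/4$, this is whp at most $(1-3\gamma/4)\pi d$. Also, whp $G[U]$ has minimum degree at least $(1-\gamma/4)\pi d$. Since $f^{\mathsf T}Mf\le f^{\mathsf T}M_+f$ when $f$ has sum zero, (P3) follows.

Fix an outcome with these properties.

**Lemma 7.** Let $U$ be a class of probability $\pi$, let $\beta>0$, and let $E(D_0[U])\subseteq S\subseteq E(D_0)$. Consider a family of nonempty forests on $V^*$ whose edges are not in $S$ and may be fictitious. Suppose that:

(a) every endvertex has at least $\beta d$ edges of $S$ to $U$ and at least $\beta d$ from $U$;

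(b) each vertex is an endvertex of at most $\beta\pi d/\omega$ forests;

(c) each forest has weight at most $\beta/\omega$ and at most $\beta/(\omega\mu_{\max})$ vertices in $U$.

Then each forest can be completed to a single cycle by paths in $S$ with interiors in $U$, all these paths being edge-disjoint.

*Proof.* Consider a cut of $D_0[U]$ whose smaller side has $s$ vertices. By (P3), at least $\gamma\pi ds/4$ edges cross it. By (P2), the numbers crossing in the two directions differ by $O(\eta ds)$. So they are within a factor $2$ of each other. Hoffman's theorem gives a circulation $\varphi$ on $D_0[U]$ with values in $\{1,2\}$.

Let $Q$ be the random walk on $U$ that leaves along an edge $e$ with probability $\varphi(e)/(8\pi d)$ and otherwise stays put. It is doubly stochastic, and $Q(u,u)\ge1/2$. For $f$ of sum zero, (P3) gives
$$\|f\|^2-\|Qf\|^2=\sum_u\operatorname{Var}_{v\sim Q(u,\cdot)}f(v)\ge\frac12\sum_{u,v}Q(u,v)(f(u)-f(v))^2\ge\frac\gamma{32}\|f\|^2.$$
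Put $h=\lceil100\log^2n\rceil$. Then for $j\ge h$, all entries of $Q^j$ lie between $\frac1{2|U|}$ and $\frac3{2|U|}$.

Order the components of each forest cyclically. This gives *demands* $(x,y)$, from the last vertex of a component to the first vertex of the next. For each demand, choose a random walk as follows. Take uniformly random edges $xu_0$ and $u_{2h}y$ of $S$ with $u_0,u_{2h}\in U$. Join them by a $Q$-walk $u_0,\dots,u_{2h}$ conditioned on its ends. Call the $u_j$ its *inner* vertices.

Given $u_0=a$ and $u_{2h}=b$, for $j\le h$ we have
$$\Pr(u_j=u)=\frac{Q^j(a,u)Q^{2h-j}(u,b)}{Q^{2h}(a,b)}\le3Q^j(a,u).$$
Likewise, for $j<h$, a given edge out of $u$ is used at the next step with probability at most $3Q^j(a,u)/(4\pi d)$. Symmetric bounds, in terms of $b$, hold in the second half of the walk. Since $Q$ is doubly stochastic, we obtain three estimates.

- By (a) and (b), the expected number of walks with $u_0$ equal to a given vertex is at most $\pi d/\omega$, and likewise for $u_{2h}$. So each edge is used $O(h/\omega)$ times in expectation. This includes at most $2\pi/\omega$ uses as a first or last edge.
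- Within one forest, the corresponding expected number is at most $2/\omega$, by (c) and the multiplicity bound. So each vertex is an inner vertex of $O(h/\omega)$ of that forest's walks in expectation.
- One walk has a given inner vertex with probability $O(h\mu_{\max}/\beta)$. By (c), it has an inner vertex on its own forest with probability $O(h/\omega)$.

All probabilities are rational, so represent each distribution by a list of $N$ equally likely walks. Delete the walks with an inner vertex on their own forest. At least $N/2$ remain in each list.

Join two walks for different demands if they share an edge, or if they belong to the same forest and share an inner vertex. This graph has maximum degree $O(h^2N/\omega)=o(N)$. Take an independent transversal by (T2), and shorten each chosen walk to a path. ∎

### Step 3. Heads and tails at $W$

Put $X_0=\min\{X,\tau n\}$ and $K=\lceil\omega X_0/n\rceil$. Thus $\omega/2\le K\le\omega\tau$.

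Fix $i$. By König's theorem, the free links from $B_i$ to $A_i$ split into $d$ matchings. By (P4), the $\lfloor\alpha^2d/(3\omega)\rfloor$ largest matchings contain at least $X/\omega^6$ links. Since $2K|W\cap V_i|\le7X/\omega^7$, we can give each $w\in W\cap V_i$ its own $2K$ of these links.

For each link $yx$ given to $w$, find a path from $x$ to $w$ through $A_i$ and a path from $w$ to $y$ through $B_i$. To do so, apply Lemma 7 to $A_i$ and to $B_i$, with $S=E(D_0)\setminus R$, $\beta=\alpha/3$, and forests consisting of one fictitious edge.

We obtain edge-disjoint good cycles, each lying in one $V_i$ and meeting $W$ only at its own vertex $w$. Remove them from $D^*$ and unfold them. Split the resulting path through $w$ into a head and a tail at $w$. Any other resulting paths are finished.

Each $w\in W\cap V_i$ now has

- $2K$ heads ending at $w$, whose other vertices lie in $A_i\cup Z^+$;
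- $2K$ tails starting at $w$, whose other vertices lie in $B_i\cup Z^-$.

Consequently:

**(∗)** Any of these heads, followed by a path inside $W$ (possibly a single vertex), followed by any of these tails, is a path.

Keep $K$ heads and $K$ tails at each $w$ for Step 7. Order each class $W_i$ and $W_i'$ cyclically. Combine the other $K$ tails at each vertex with the other $K$ heads at its successor. Add the resulting *spare links* to $D^*$, but not to $D_0$. Then $D^*$ is still balanced, and each of these classes contains at least $pX_0$ spare links.

### Step 4. Splitting most edges into forests

Let $H$ consist of the unused edges of $D_0$ that are neither in $R$ nor inside $W$. Put $m_0=\max_{v\in V^*}m(v)$.

**Claim.** $H$ decomposes into at most $(1+3/\omega)m_0$ forests, each of which has an *index* $i$ and avoids $V_i$. Each vertex is an endvertex of $O(d/t)$ of them.

*Proof.* For all $v$ and $j$, the numbers of $H$-edges from $v$ to $V_j$ and from $V_j$ to $v$ differ by $O(\eta d)$. This follows from (P2), because the edges of $D_0$ used in Step 3 lie inside the sets $V_i$ and are balanced at each vertex up to $2d/\tau$.

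Give each edge of $H$ a uniformly random index $i$ among those for which it avoids $V_i$. Give each vertex a uniformly random label $\ell(v)\in\mathbb Z_t$. The *slope* of an edge $uv$ is $\ell(v)-\ell(u)$.

Let $\delta_i(v)\le m_0/(\omega-2)$ be the expected number of out-edges of $v$ with index $i$. The corresponding number of in-edges differs from it by $O(\eta d)$. Apply Hoeffding's inequality first to the indices and then to the labels. We may thus assume that, for every index $i$ and every slope, $v$ has $\delta_i(v)/t+O(\eta d)$ out-edges and $\delta_i(v)/t+O(\eta d)$ in-edges with that index and slope.

Call $uv$ *exceptional* if its slope is $0$ or $\ell(u)$. At a given vertex $v$, only the slopes $0$, $\ell(v)$ and $\ell(v)/2$ contain exceptional edges. Since $\omega t\eta=o(1/t)$, each vertex meets $O(d/t)$ exceptional edges. Split them into $O(\omega d/t)$ matchings, each of a single index.

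For $\sigma\ne0$, let $H_{i,\sigma}$ consist of the non-exceptional edges of index $i$ and slope $\sigma$. It is acyclic, because a cycle of slope $\sigma$ would leave a vertex of label $\sigma$. The degree estimates give
$$\sum_{i,\sigma}\operatorname{ex}_{H_{i,\sigma}}(v)=O(d/t).$$

Let $k$ be the largest in- or outdegree in $H_{i,\sigma}$. Add loops at each vertex until the larger of its two degrees is $k$. By König's theorem, colour the edges with $k$ colours so that no colour enters a vertex twice or leaves it twice. Now delete the loops.

At each vertex, every colour on the smaller side also appears on the larger side. So the colour classes are forests, and $v$ is an endvertex of exactly $\operatorname{ex}_{H_{i,\sigma}}(v)$ of them. The total number of forests is at most
$$\frac{\omega m_0}{\omega-2}+O(\omega t\eta d)+O(\omega d/t)\le(1+3/\omega)m_0.\qquad∎$$

**Adding the kits in Case II.** Here $m_0\le d/2+d/\tau$, so the non-free kits outnumber the forests by at least $\gamma n/3$. Give each forest in turn a uniformly random unused non-free kit. Delete the edges of the forest that meet the kit, and add the kit to the forest.

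A vertex $v$ loses at most $4d/\tau$ edges because it lies in a kit itself. For each forest, the conditional probability that the kit contains a forest neighbour of $v$ is at most $12d/(\gamma\tau n)$. There are at most $n$ forests. By comparison with a binomial variable, we may therefore assume that each vertex loses at most $d/t$ edges.

Put the deleted edges into $O(\omega d/t)$ further matchings, each of a single index. Make each remaining kit, including each unused free link, a forest of index $1$. Every vertex is still an endvertex $O(d/t)$ times. A forest of index $i$ now meets $V_i$ only in its kit.

### Step 5. Closing the forests

Put $\beta=qp/3$ and $\theta=\beta/(2\omega)$. Each component and each kit has weight $o(\theta)$. Split each forest by components, keeping its kit together, into forests of weight at most $\theta$, all but one of weight at least $\theta/2$.

The total weight is $O(n/t)$. So the number of forests without a kit is
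$$O\Big(\frac n{t\theta}\Big)+O\Big(\frac{\omega d}t\Big)=O(n\omega^{-9}),$$
plus at most $2d\le2X_0/\tau$ in Case I. This is $o(pX_0)$. Add to each such forest of index $i$ its own spare link from $W_i'$.

Apply Lemma 7 to the forests of index $i$, with $U=W_i$ and $S=R_i\cup E(D_0[W_i])$.

- Condition (a) follows from (P2).
- Condition (b) holds because $O(d/t)+2K\le d/(3\omega^{35})=\beta pd/\omega$.
- Condition (c) holds because the weights are at most $2\theta$ and only kits meet $W_i$. In Case II a kit has at most $2|Z|+2\le\beta d/\omega$ vertices.

The sets $S$ are disjoint for different $i$. Each resulting cycle is good. If it contains a kit, unfolding adds only distinct vertices of $Z$. Otherwise it avoids $A_i\cup B_i$, and unfolding adds only the head and tail of its spare link. Remove these cycles.

### Step 6. Clearing the outside of $W$

The remainder of $D^*$ is balanced, and all its edges not inside $W$ belong to $R$. At each vertex outside $W$, pair the remaining in- and out-edges. A pair forming a $2$-cycle can occur only in Case I. It contains a link and is good, so remove it.

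The other pairs are paths of length two with both ends in $\bigcup_jW_j$. By (P2), each vertex lies on $O(qd)$ of them. Give each an index $i\le4$ such that it avoids $V_i$. Group them greedily into $O(qd)$ forests, each of a single index.

Now put $\beta=p/3$ and $\theta=\beta/(2\omega)$, and split these forests as in Step 5. Their total weight is $O(qn)$, so we obtain
$$O(qd+qn/\theta)=O(n\omega^{-9})=o(pX_0)$$
forests. Add to each forest of index $i$ its own spare link from $W_i$.

Apply Lemma 7 with $U=W_i'$. Let $S$ consist of $E(D_0[W_i'])$ and the edges of $D_0$ between $W_i'$ and $\bigcup_jW_j$ that are not in $R$. These sets are unused and pairwise disjoint.

Condition (a) follows from (P2). Condition (b) holds because $O(qd)+2K\le d/(3\omega^{17})=\beta pd/\omega$. The forests have weight at most $2\theta$ and avoid $U$, so (c) holds. As in Step 5, the resulting cycles are good. Remove them.

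### Step 7. Finishing inside $W$

What remains of $D^*$ is balanced, lies inside $W$, and has no bypasses. Decompose it into cycles. Those containing a link are good by (∗).

The other cycles form a balanced oriented subgraph of $D[W]$. By Lemma 6, it decomposes into paths so that each vertex starts $O(\log^2n)\le K$ paths and ends equally many. Extend each path by one of the heads and one of the tails kept in Step 3.

At each $w\in W$, equally many heads and tails remain. Join them in pairs. By (∗), all these trails are finished paths. Every edge of $D$ now lies in exactly one finished path, which proves Theorem 2. ∎

## 6. Proof of Theorem 1

Suppose first that $d\ge(\log n)^{4000}$. Apply (T5) to $G_{n,d}$, or to its complement if $d>n/2$. It gives $\lambda_2=O(\sqrt d)$ whp, so Theorem 2 applies.

Now suppose that $d<(\log n)^{4000}$. Condition on a bounded set $F$ of edges being present, and let $uv\notin F$. In a graph containing $uv$, there are at least $nd-O(d^2)$ ways to replace $uv$ and an edge $xy\notin F$ by two non-edges $ux$ and $vy$. Each resulting graph arises at most $d^2$ times. So $uv$ is present with conditional probability at most $2d/n$.

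Hence the expected number of subgraphs with $s\le11$ vertices and $s+1$ edges is $O(d^{12}/n)=o(1)$. When there are none, any two vertices are joined by at most two paths of length $4$, and each edge lies on at most one cycle of length at most $4$.

Write $d=2k+1$, take any orientation, and choose $x$ as in (2). By Lemma 5 with $\kappa=2$ and $r=g=5$, the left side of (1) is at most
$$\frac{4(1+x)^4}{(k+1)^2}+\frac{36}{k^4u^2}=O(k^{-2}).$$
Since $x\ge1/(12k)$, Lemma 4 applies once $d$ exceeds an absolute constant. The finitely many smaller odd degrees are covered by the fixed-degree theorem of [PY]. This handles every sequence $d=d(n)$, so the convergence is uniform. ∎
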